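\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Rest}{\operatorname{Rest}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\ori}{\operatorname{or}}

\title[A scalar potential for symmetry breaking operators]
{A scalar potential for conformal symmetry breaking operators on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Kobayashi--Kubo--Pevzner classification of conformally covariant differential operators from $i$-forms on $S^n$ to $j$-forms on $S^{n-1}$, $n\ge3$. It covers all parameters and includes multiplicity one and the explicit formul\ae. The main point is that the matrix-valued F-system has a scalar potential. The symbol is built from one polynomial and its gradient, and this polynomial satisfies the equation of Juhl's scalar operator. The same description yields the factorization identities with Branson's operators.
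\end{abstract}

\maketitle

\section{Introduction}

Let a Lie group $G$ act conformally on an oriented Riemannian manifold $(X,g)$. For $\sigma\in G$ write $\sigma^*g=\Omega_\sigma^2g$ with $\Omega_\sigma>0$, and put $\ori(\sigma)=1$ or $-1$ according as $\sigma$ preserves or reverses the orientation. Each pair $(u,\delta)\in\C\times\Z/2\Z$ gives a representation $\E^i(X)_{u,\delta}$ of $G$ on $i$-forms:
\begin{equation}\label{eq:rep}
\varpi^{(i)}_{u,\delta}(\sigma^{-1})\,\omega=\ori(\sigma)^\delta\,\Omega_\sigma^u\,\sigma^*\omega .
\end{equation}
A subgroup $G'$ preserving an oriented submanifold $Y$ has, in the same way, representations $\E^j(Y)_{v,\eps}$. A \emph{differential symmetry breaking operator} is a continuous $G'$-map $\E^i(X)_{u,\delta}\to\E^j(Y)_{v,\eps}$ that does not enlarge supports. We write $\Diff_{G'}(\E^i(X)_{u,\delta},\E^j(Y)_{v,\eps})$ for the space of these operators.

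\begin{prob}
Compute the dimension of this space for every $(i,j,u,v,\delta,\eps)$.
\end{prob}
\begin{prob}
Write down its generators.
\end{prob}

We consider $(X,Y)=(S^n,S^{n-1})$ and $G'=O(n,1)$. The operators for $i=j=0$ are due to Juhl \cite{J}. They were derived again in \cite{KOSS} by the F-method, for which see also \cite{KP}. Kobayashi, Kubo and Pevzner \cite{KKP} solved both problems for all $i$ and $j$. Fischmann, Juhl and Somberg \cite{FJS} obtained the corresponding classification for the conformal Lie algebra. Later, the families with $j=i-1,i$ were constructed as residues of integral operators \cite{K} and by Bernstein--Sato identities \cite{FOS}. These constructions give existence, but they do not show that the list is complete.

Our aim is a short proof of the whole result. Here is the answer to Problem A.

\begin{thm}[{\cite[Thm.~1.1]{KKP}}]\label{thm:A}
Let $n\ge3$, $0\le i\le n$, $0\le j\le n-1$, $u,v\in\C$ and $\delta,\eps\in\Z/2\Z$. The space $\Diff_{O(n,1)}(\E^i(S^n)_{u,\delta},\E^j(S^{n-1})_{v,\eps})$ has dimension one in the following twelve cases, and is zero otherwise.
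\[
\begin{array}{l|l|l|l|l|l}
\text{Case}&j&i&u,\ v&\delta&\eps\\ \hline
\mathrm{I}&i-2&2\le i\le n-1&u=n-2i,\ v=n-2i+3&1&\delta\\
\mathrm{I}'&n-2&n&u\in-n-\N,\ v=3-n&u+n+1&\delta\\
\mathrm{II}&i-1&1\le i\le n&v-u\in\N_+&v-u&\delta\\
\mathrm{III}&i&0\le i\le n-1&v-u\in\N&v-u&\delta\\
\mathrm{IV}&i+1&1\le i\le n-2&u=v=0&0&\delta\\
\mathrm{IV}'&1&0&u\in-\N,\ v=0&u&\delta\\ \hline
*\mathrm{I}&n-i+1&2\le i\le n-1&u=n-2i,\ v=0&1&\delta+1\\
*\mathrm{I}'&1&n&u\in-n-\N,\ v=0&u+n+1&\delta+1\\
*\mathrm{II}&n-i&1\le i\le n&v-u+n-2i\in\N&v-u+n+1&\delta+1\\
*\mathrm{III}&n-i-1&0\le i\le n-1&v-u+n-2i-1\in\N&v-u+n+1&\delta+1\\
*\mathrm{IV}&n-i-2&1\le i\le n-2&u=0,\ v=2i-n+3&0&\delta+1\\
*\mathrm{IV}'&n-2&0&u\in-\N,\ v=3-n&u&\delta+1
\end{array}
\]
\end{thm}

For Problem B we pass by stereographic projection to $\R^n\supset\R^{n-1}=\{x_n=0\}$. Let $\Rest$ be the pull-back of forms to $\R^{n-1}$, and let $\iota_n$ be contraction with $\partial/\partial x_n$. For $\mu\in\C$ and $a\in\N$, put
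\begin{equation}\label{eq:phi}
\ph^\mu_a:=\sum_{l=0}^{[a/2]}\frac{\Gamma(\mu+a-l)}{\Gamma(\mu+[\frac{a+1}2])\,l!\,(a-2l)!}\;r^{2l}(2t)^{a-2l},
\end{equation}
and put $\ph^\mu_a:=0$ for $a<0$. This is a homogenized Gegenbauer polynomial, and its coefficients are polynomials in $\mu$. Substituting $\Delta_{\R^{n-1}}=\sum_{k<n}\partial^2/\partial x_k^2$ for $r^2$ and $\partial/\partial x_n$ for $t$ gives an operator $\D^\mu_a$, which acts on the coefficients of a form. Let $\gamma(\mu,a)$ be $1$ for odd $a$ and $\mu+\frac a2$ for even $a$. With $\mu:=u+i-\frac{n-1}2$, the two main families of \cite[(1.4), (1.7)]{KKP} are
\begin{align*}
\D^{i\to i-1}_{u,a}&:=\Rest\circ\Bigl(-\D^{\mu+1}_{a-2}\,dd^*\iota_n-\gamma(\mu,a)\D^{\mu+1}_{a-1}\,d^*+\tfrac12(u+2i-n)\D^\mu_a\,\iota_n\Bigr),\\
\D^{i\to i}_{u,a}&:=-d^*_{\R^{n-1}}d_{\R^{n-1}}\circ\Rest\circ\,\D^{\mu+1}_{a-2}+\Rest\circ\Bigl(\gamma(\mu,a)\D^{\mu+1}_{a-1}\,\iota_nd+\tfrac u2\D^\mu_a\Bigr).
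\end{align*}

\begin{thm}[{\cite[Thms.~1.5--1.8]{KKP}}]\label{thm:B}
In the first six cases of Theorem \ref{thm:A}, put $a:=v+j-u-i$ and $\mu:=u+i-\frac{n-1}2$. The operator below extends to $S^n$ and spans the space of differential symmetry breaking operators.
\[
\begin{array}{ll}
\mathrm{I},\ \mathrm{I}':&\Rest\circ\,\D^\mu_{a-1}\,\iota_nd^*;\\[2pt]
\mathrm{II}:&\Rest\circ\,\D^\mu_a\,\iota_n\ \text{ if $a=0$ or $i=n$,}\quad\D^{i\to i-1}_{u,a}\ \text{ otherwise};\\[2pt]
\mathrm{III}:&\Rest\circ\,\D^\mu_a\ \text{ if $a=0$ or $i=0$,}\quad\D^{i\to i}_{u,a}\ \text{ otherwise};\\[2pt]
\mathrm{IV},\ \mathrm{IV}':&\Rest\circ\,\D^\mu_{a-1}\,d.
\end{array}
\]
In the last six cases, a generator is obtained by composing the corresponding operator with the Hodge star of $\R^{n-1}$.
\end{thm}

The proof is organized around the formula
\begin{equation}\label{eq:key}
\D^{i\to i}_{u,a}=\tfrac12\Rest\circ\bigl(u\,\D^\mu_a+[\D^\mu_a,\iota_E]\circ d\bigr),\qquad E=\sum_{k=1}^n x_k\frac{\partial}{\partial x_k}.
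\end{equation}
An equivariant symbol for $j=i$ has three scalar coefficients. Three of the covariance equations say that these are a multiple of one polynomial $\ph$ and its two partial derivatives. The remaining equations then reduce to the scalar equation for $\ph$. So the coupled system never has to be solved. The sporadic operators with $j=i+1$ are read off from the same expression.

Several ingredients come from earlier work. The passage to symbols is the F-method \cite{KOSS,KP}, and the use of Hodge duality follows \cite{KKP}. An index-free ansatz with three unknown functions is used in \cite{FJS}. The seven coefficients in Lemma \ref{lem:F} play the role of the seven ordinary differential equations in \cite[Ch.~6]{KKP}. In \cite{K,FOS} the integral kernel for forms is expressed through the scalar kernel. Our contribution is the potential and its use for existence and completeness together. With it, we need neither the harmonic decompositions, branching rules and eleven types of matrix entries of \cite{KKP}, nor any three-term relation for Gegenbauer polynomials. No result of the cited papers is assumed.

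Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:F}--\ref{sec:proof}. Section \ref{sec:fact} is an application of \eqref{eq:key}.

\medskip\noindent
Notation: $\N=\{0,1,2,\dots\}$, $\N_+=\N\setminus\{0\}$, and $m:=n-1\ge2$.

\section{Symmetry breaking operators and the F-system}\label{sec:F}

In this section we reduce both problems to a system of equations for at most three polynomials in two variables.

\subsection{Duality for symmetry breaking operators}\label{sec:dual}
On $k$-forms on an $N$-dimensional manifold, a conformal map satisfies $*\,\sigma^*=\ori(\sigma)\,\Omega_\sigma^{2k-N}\sigma^**$. So the Hodge star is an isomorphism $\E^k_{u,\delta}\to\E^{N-k}_{u+2k-N,\delta+1}$. Composing an operator with the star of $S^m$, or with that of $S^n$, therefore makes the substitution
\[
(j,v,\eps)\mapsto(m-j,\,v+2j-m,\,\eps+1),\quad\text{or}\quad(i,u,\delta)\mapsto(n-i,\,u+2i-n,\,\delta+1).
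\]
Both preserve $u+i$ and $v+j$. The first exchanges each case of Theorem \ref{thm:A} with its starred version. The two together preserve $\delta-\eps$, replace $j-i$ by $-1-(j-i)$, and exchange I, I$'$, II with IV, IV$'$, III. Hence it suffices to treat
\begin{equation}\label{eq:assume}
\delta\equiv\eps,\qquad j\ge i,
\end{equation}
which we assume until Section \ref{sec:proof}.

\subsection{The F-method in flat coordinates}
For $z\in\C^n$, let $e_z$ be exterior multiplication by $\sum z_k\,dx_k$ on $\Lambda\C^n$, and let $\iota_z$ be contraction with $z$. Thus $\iota_ze_w+e_w\iota_z=\sum z_kw_k$. For the $k$-th basis vector we write $e_k$ and $\iota_k$. Let $\pi\colon\Lambda\C^n\to\Lambda\C^m$ be the projection that sets $dx_n=0$. It commutes with $e_b$ and $\iota_b$ for $b\le m$, and $\pi e_n=0$.

Write $\zeta=(\xi,t)\in\C^m\times\C$ and $r^2=\xi_1^2+\dots+\xi_m^2$. From now on $\partial_k$, $\nabla$ and $\Delta$ refer to the variable $\zeta$. A polynomial $\psi(\zeta)$ with values in $\operatorname{Hom}(\Lambda^i\C^n,\Lambda^j\C^m)$ is the \emph{symbol} of the operator $\omega\mapsto(\psi(\partial/\partial x)\omega)|_{x_n=0}$. The symbols of $\Rest$, $d$ and $d^*$ are $\pi$, $e_\zeta$ and $-\iota_\zeta$.

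Put $a:=v+j-u-i$. For $1\le b\le m$, define
\begin{equation}\label{eq:F}
F_b(\psi):=(v+j)\,\partial_b\psi-\tfrac12\xi_b\,\Delta\psi-\sum_{k=1}^n(\partial_k\psi)\,\iota_ke_b-\sum_{k=1}^n(\partial_k\psi)\,e_k\iota_b .
\end{equation}
Let $\Sol$ be the space of $O(m)$-equivariant polynomials $\psi$, homogeneous of degree $a$, that satisfy the \emph{F-system} $F_1(\psi)=\dots=F_m(\psi)=0$.

\begin{lem}\label{lem:Sol}
If $a\in\N$ and $\delta\equiv v-u \pmod 2$, taking symbols identifies the space of differential symmetry breaking operators with $\Sol$. Otherwise that space is zero.
\end{lem}

\begin{proof}
In the flat coordinates, with forms twisted by the appropriate power of the stereographic conformal factor, the actions are given by \eqref{eq:rep} for the Euclidean metric. The group $G'$ is transitive on $S^m$ and contains the translations of $\R^m$. The stabilizer $P'$ of $0$ is generated by $O(m)$, the map $x\mapsto-x$, the dilations, and the flows of
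\[
K_b=x_bE-\tfrac12|x|^2\,\partial/\partial x_b\qquad(1\le b\le m).
\]

Given a differential symmetry breaking operator $D$, the map $T\omega:=(D\omega)(0)$ is a $P'$-equivariant distribution supported at $0$. So $T\omega=(\psi(\partial/\partial x)\omega)(0)$ for a polynomial $\psi$. Conversely, any $P'$-equivariant $T$ of this form defines a $G'$-map $D$ by $(\varpi(\sigma)D\omega)(0)=T(\varpi(\sigma)\omega)$, $\sigma\in G'$. By translation invariance, $D$ has symbol $\psi$ in the flat chart. The $G'$-translates of this chart cover $S^m$, so $D$ is a differential operator.

It remains to express the $P'$-equivariance of $T$. For $O(m)$ it is the equivariance of $\psi$, because $\delta\equiv\eps$. For dilations it is homogeneity of degree $a$. For $x\mapsto-x$ it reads $(-1)^{n\delta+i+a}=(-1)^{m\delta+j}$, that is, $\delta\equiv v-u$.

Finally, $K_b$ acts by zero on the fibre at $0$, and on $\E^i(\R^n)_{u,\delta}$ it acts, up to sign, by
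\[
\mathcal L_{K_b}+ux_b=x_b(E+u+i+1)-\tfrac12|x|^2\,\partial/\partial x_b-\iota_xe_b-e_x\iota_b .
\]
Here $\mathcal L$ is the Lie derivative, and $E$ differentiates the coefficients. Since $T$ depends only on a finite jet, it suffices to test $T\circ(\mathcal L_{K_b}+ux_b)=0$ on the forms $\exp\langle\zeta,x\rangle\,\eta$ with $\eta$ constant. Then $x_k$ becomes $\partial_k$, and $x_bE$ gives $\sum_k\zeta_k\partial_k\partial_b\psi=(a-1)\partial_b\psi$. The result is $F_b(\psi)\eta=0$.
\end{proof}

\subsection{Description of the equivariant polynomials}
We shall repeatedly evaluate at the points
\begin{equation}\label{eq:slice}
\zeta=(r,0,\dots,0,t).
\end{equation}

\begin{lem}\label{lem:inv}
An $O(m)$-equivariant polynomial $\psi$ is zero if $j>i+1$. Otherwise
\[
\psi=\pi\,\ph\,e_\xi\quad(j=i+1),\qquad \psi=\pi\,(f+g\,e_\xi\iota_\xi+h\,e_\xi\iota_n)\quad(j=i),
\]
with $\ph,f,g,h\in\C[r^2,t]$, homogeneous if $\psi$ is. For $j=i=m$ we may take $g=0$, and for $j=i=0$ we may take $g=h=0$.
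\end{lem}

\begin{proof}
By equivariance, $\psi$ is determined by its values at \eqref{eq:slice}. These values commute with the group $O(m-1)$ of $U:=\langle dx_2,\dots,dx_m\rangle$. We have
\[
\Lambda^i\C^n=\Lambda^iU\oplus e_1\Lambda^{i-1}U\oplus e_n\Lambda^{i-1}U\oplus e_1e_n\Lambda^{i-2}U,\qquad
\Lambda^j\C^m=\Lambda^jU\oplus e_1\Lambda^{j-1}U,
\]
and the nonzero $\Lambda^kU$ are irreducible and pairwise inequivalent. By Schur's lemma the value of $\psi$ is $0$ for $j>i+1$, is $q\,\pi e_1$ for $j=i+1$, and is $\pi(p_0\,\iota_1e_1+p_1\,e_1\iota_1+q\,e_1\iota_n)$ for $j=i$. Here $p_0,p_1,q$ are polynomials in $(r,t)$.

The reflection in $x_1$ shows that $p_0,p_1$ are even in $r$ and that $q$ is odd. For $0<i=j<m$ we have $p_0=p_1$ at $r=0$, since $\psi(0,t)$ commutes with $O(m)$. For $i=j\in\{0,m\}$ one of $p_0,p_1$ multiplies the zero map, and we choose it equal to the other. For $i=j=0$ we also choose $q=0$. Now take $\ph=q/r$, or $f=p_0$, $g=(p_1-p_0)/r^2$, $h=q/r$.
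\end{proof}

\section{The scalar equation}

For $\ph\in\C[r^2,t]$ put $\ph':=r^{-1}\partial\ph/\partial r$ and $\dot\ph:=\partial\ph/\partial t$, and let $\vartheta:=r\,\partial/\partial r$. Then $\nabla\ph=(\ph'\xi,\dot\ph)$ and $\Delta\ph=(\vartheta+m)\ph'+\ddot\ph$. Define
\[
L:=2(v+i-1)-m-\vartheta,\qquad R\ph:=2(v+i-1)\ph'-\Delta\ph=L\ph'-\ddot\ph .
\]
On monomials,
\begin{equation}\label{eq:R}
R(r^pt^q)=p\,(2v+2i-m-p)\,r^{p-2}t^q-q(q-1)\,r^pt^{q-2}.
\end{equation}

\begin{lem}\label{lem:scalar}
Let $k\in\N$ and $\mu=v+i-k-\frac m2$. The solutions of $R\ph=0$ that are homogeneous of degree $k$ form the line $\C\ph^\mu_k$, and $\ph^\mu_k$ is not divisible by $t^2$. Moreover,
\begin{equation}\label{eq:der}
(\ph^\mu_k)'=2\ph^{\mu+1}_{k-2},\qquad \dot\ph^\mu_k=2\gamma(\mu,k)\,\ph^{\mu+1}_{k-1}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:R}, the polynomial $\sum c_lr^{2l}t^{k-2l}$ is a solution if and only if
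\begin{equation}\label{eq:rec}
(k-2l+2)(k-2l+1)\,c_{l-1}=4l(\mu+k-l)\,c_l\qquad(1\le l\le[k/2]).
\end{equation}
The factor on the left is never zero, so $c_{[k/2]}$ is free and determines the other coefficients. The coefficients of \eqref{eq:phi} satisfy \eqref{eq:rec}, with $c_{[k/2]}=2^{k-2[k/2]}/[k/2]!\ne0$. Termwise differentiation gives \eqref{eq:der}.
\end{proof}

For $k=v-u$, this $\mu$ is the parameter $u+i-\frac m2$ of the Introduction.

\section{F-system for symmetry breaking operators ($j=i$ case)}\label{sec:ii}

In this section $0\le i=j\le m$ and $a=v-u\in\N$. To a \emph{potential} $\ph\in\C[r^2,t]$ we attach the symbol
\begin{equation}\label{eq:psi}
\psi_\ph:=\pi\,(v\ph-e_\xi\iota_{\nabla\ph})\colon\ \Lambda^i\C^n\to\Lambda^i\C^m .
\end{equation}
In the notation of Lemma \ref{lem:inv}, this means $(f,g,h)=(v\ph,-\ph',-\dot\ph)$. At the points \eqref{eq:slice}, for $\eta\in\Lambda U$ of the appropriate degree,
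\begin{equation}\label{eq:values}
\psi_\ph\,\eta=v\ph\,\eta,\qquad \psi_\ph\,e_1\eta=(v\ph-\vartheta\ph)\,e_1\eta,\qquad\psi_\ph\,e_n\eta=-r\dot\ph\,e_1\eta .
\end{equation}

\begin{thm}\label{thm:ii}
The space $\Sol$ has dimension one. Put $\ph=\ph^\mu_a$. A generator is $\pi\ph$ if $a=0$ or $i=0$, and is $\psi_\ph$ otherwise.
\end{thm}

\subsection{Explicit form of the F-system}

\begin{lem}\label{lem:F}
For $\psi=\pi(f+g\,e_\xi\iota_\xi+h\,e_\xi\iota_n)$ we have
\[
F_b(\psi)=\pi\Bigl(\tfrac12\xi_b\,(X_0+X_1e_\xi\iota_\xi+X_2e_\xi\iota_n)+e_b\,(Y_0\iota_\xi+Y_1\iota_n+Y_2e_\xi\iota_\xi\iota_n)+Z\,e_\xi\iota_b\Bigr),
\]
where
\begin{alignat*}{3}
Y_0&=f'+vg,\qquad&Y_1&=\dot f+vh,\qquad&Y_2&=\dot g-h',\\
X_0&=Rf,&X_1&=Rg-2g',\qquad&X_2&=Rh+2Y_2,
\end{alignat*}
and $Z=Lg-\dot h-Y_0$.
\end{lem}

\begin{proof}
We omit the factor $\pi$ on the left. For $b\le m$,
\begin{align*}
\partial_b\psi&=\xi_b(f'+g'e_\xi\iota_\xi+h'e_\xi\iota_n)+g\,(e_b\iota_\xi+e_\xi\iota_b)+h\,e_b\iota_n,\\
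\partial_n\psi&=\dot f+\dot g\,e_\xi\iota_\xi+\dot h\,e_\xi\iota_n .
\end{align*}
On $\Lambda^p\C^m$ we have $\sum_{b\le m}e_b\iota_b=p$ and $\sum_{b\le m}\iota_be_b=m-p$. Hence
\begin{alignat*}{2}
\Delta\psi&=\Delta f+2ig+(\Delta g+4g')\,e_\xi\iota_\xi+(\Delta h+2h')\,e_\xi\iota_n\quad&&\text{on }\Lambda^i\C^n,\\
\textstyle\sum_k(\partial_k\psi)\iota_k&=(f'-ig)\,\iota_\xi+(\dot f-ih)\,\iota_n+(\dot g-h')\,e_\xi\iota_\xi\iota_n&&\text{on }\Lambda^{i+1}\C^n,\\
\textstyle\sum_k(\partial_k\psi)e_k&=\bigl(f'+\dot h+(\vartheta+m-i+2)g\bigr)\,e_\xi&&\text{on }\Lambda^{i-1}\C^n.
\end{alignat*}
Insert these in \eqref{eq:F}, and move $e_b$ to the left by
\[
\iota_\xi e_b=\xi_b-e_b\iota_\xi,\qquad\iota_ne_b=-e_b\iota_n,\qquad e_\xi\iota_\xi\iota_ne_b=-\xi_b\,e_\xi\iota_n-e_b\,e_\xi\iota_\xi\iota_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ii}}
If $a=0$, then $\psi$ is a constant multiple of $\pi$, and $F_b(\pi)=0$. If $i=0$, then $\psi=\pi f$ and $F_b(\psi)=\frac12\xi_b\,\pi Rf$, so Lemma \ref{lem:scalar} applies. From now on $a\ge1$ and $i\ge1$.

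\medskip\noindent\emph{Step 1. Existence.}
For $\psi=\psi_\ph$ the three $Y$'s vanish. Since $(R\ph)'=R(\ph')-2\ph''$, Lemma \ref{lem:F} becomes
\[
F_b(\psi_\ph)=\tfrac12\xi_b\,\psi_{R\ph}-(R\ph)\,\pi e_\xi\iota_b .
\]
Thus $\psi_\ph\in\Sol$ for $\ph=\ph^\mu_a$.

Suppose this $\psi_\ph$ were zero. The last two formul\ae\ in \eqref{eq:values} would give $\ph=cr^a$ with $c\ne0$, and $v=a$. For $i<m$ the first formula would give $v=0$, contrary to $a\ge1$. For $i=m$, \eqref{eq:R} would give $R\ph=a(a+m)cr^{a-2}\ne0$, again a contradiction. So $\psi_\ph\ne0$, and it remains to show that $\dim\Sol\le1$.

\medskip\noindent\emph{Step 2. Equations for a solution.}
Let $\psi\in\Sol$, and evaluate Lemma \ref{lem:F} at \eqref{eq:slice}. The index $b=2$ is available because $n\ge3$. We obtain
\begin{alignat}{2}
&Y_0=Y_1=Z=0&&(1\le i\le m-1),\label{eq:a}\\
&Y_1+r^2Y_2=0&&(2\le i\le m),\label{eq:b}\\
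&r^2X_2+2Y_1=0,\quad X_0+r^2X_1+2(Y_0+Z)=0\qquad&&(1\le i\le m).\label{eq:c}
\end{alignat}
Indeed, \eqref{eq:a} comes from applying $F_2(\psi)$ to $e_1\eta$, $e_n\eta$, $e_2\eta$ with $\eta=dx_3\wedge\dots\wedge dx_{i+1}$. Equation \eqref{eq:b} comes from applying $F_2(\psi)$ to $e_1e_n\eta$ with $\eta=dx_3\wedge\dots\wedge dx_i$. The equations \eqref{eq:c} come from applying $F_1(\psi)$ to $e_n\eta$, $e_1\eta$ with $\eta=dx_2\wedge\dots\wedge dx_i$. An empty product is $1$.

\medskip\noindent\emph{Step 3. Finding the potential for $i<m$.}
We claim that $Y_2=0$. For $i\ge2$ this follows from \eqref{eq:a} and \eqref{eq:b}. For $i=1$, use the identities
\[
X_2-\dot Z-\dot Y_0=(2-L)Y_2,\qquad \dot Y_0-Y_1'=vY_2,
\]
which are immediate from the definitions. Both left sides vanish by \eqref{eq:a} and \eqref{eq:c}. So $Y_2$ is killed by $2-L+2v=\vartheta+m+2$, which is injective on polynomials. This proves the claim.

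The equation $Y_2=0$ says that $g\,r\,dr+h\,dt$ is closed. Hence $g=-\ph'$ and $h=-\dot\ph$ for some $\ph\in\C[r^2,t]$, homogeneous of degree $a$. Next, $Y_0=Y_1=0$ says that $f-v\ph$ is constant, and so it is zero because $a\ge1$. Finally, $Z=0$ says that $R\ph=0$. Thus $\psi=\psi_\ph$ with $\ph\in\C\ph^\mu_a$.

\medskip\noindent\emph{Step 4. The top degree $i=m$.}
Here we take $g=0$, and \eqref{eq:b}, \eqref{eq:c} become
\begin{equation}\label{eq:top}
\dot f=(\vartheta-v)h,\qquad Rh=0,\qquad Rf=2\dot h .
\end{equation}
By Lemma \ref{lem:scalar}, $h$ lies on a fixed line. So we are done unless some nonzero solution has $h=0$. For such a solution $f$ is a multiple of $r^a$, so $a$ is even and $R(r^a)=0$. By \eqref{eq:R}, this means $a=2v+m$.

In this situation let $(f,h)$ be any solution. Since $f|_{t=0}$ is a multiple of $r^a$, we have $Lf'=0$ at $t=0$. Therefore \eqref{eq:top} gives
\[
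2\dot h=Rf=-\ddot f=(v-a+2)\,\dot h\qquad\text{at }t=0 .
\]
As $v-a=-\frac12(a+m)\ne0$, it follows that $\dot h|_{t=0}=0$. The degree $a-1$ of $h$ is odd, so also $h|_{t=0}=0$. Hence $h=0$ by Lemma \ref{lem:scalar}, and $f\in\C r^a$. Again $\dim\Sol\le1$. \qed

\section{F-system for symmetry breaking operators ($j=i+1$ case)}

In this section $0\le i\le m-1$ and $j=i+1$. By Lemma \ref{lem:inv}, $\psi=\pi\ph\,e_\xi$, where $\ph$ is homogeneous of degree $a-1=v-u$.

\begin{thm}\label{thm:i+}
We have $\Sol=\C\,\pi\,\ph^\mu_{-u}\,e_\xi$ if $i=0$, $v=0$ and $u\in-\N$, or if $i\ge1$ and $u=v=0$. Otherwise $\Sol=\{0\}$.
\end{thm}

\begin{proof}
Omitting $\pi$, we have $\partial_b\psi=\xi_b\ph'e_\xi+\ph e_b$ and $\Delta\psi=(\Delta\ph+2\ph')e_\xi$. Also $\sum_k(\partial_k\psi)e_k=0$, and $\sum_k(\partial_k\psi)\iota_k=e_\xi\iota_{\nabla\ph}+(i+1)\ph$ on $\Lambda^{i+1}\C^n$. Hence
\begin{equation}\label{eq:Fplus}
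F_b(\psi)=\tfrac12\xi_b\,(R\ph)\,\pi e_\xi+e_b\,\psi_\ph ,
\end{equation}
with $\psi_\ph$ as in \eqref{eq:psi}. In the listed cases $R\ph=0$ and $\psi_\ph=0$, so $\psi\in\Sol$.

Conversely, let $0\ne\psi\in\Sol$. At the points \eqref{eq:slice}, the equation $F_2(\psi)=0$ says that $e_2\psi_\ph=0$. If $i=0$, this gives $v=0$. Then $R\ph=0$ by \eqref{eq:Fplus}, and Lemma \ref{lem:scalar} applies.

If $i\ge1$, use the last two formul\ae\ in \eqref{eq:values} with $\eta=dx_3\wedge\dots\wedge dx_{i+1}$. They give $\dot\ph=0$ and $\vartheta\ph=v\ph$. So $\ph=cr^v$ with $v\in2\N$, and $u=0$. For $i\le m-2$, the first formula in \eqref{eq:values} with $\eta=dx_3\wedge\dots\wedge dx_{i+2}$ gives $v=0$. For $i=m-1$, apply $F_1(\psi)$ to $dx_2\wedge\dots\wedge dx_m$. By \eqref{eq:R},
\[
0=\tfrac12r^2R\ph+v\ph=\tfrac12v(v+m)\,\ph ,
\]
so again $v=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

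Under the assumption \eqref{eq:assume}, Lemmas \ref{lem:Sol} and \ref{lem:inv} and Theorems \ref{thm:ii} and \ref{thm:i+} give dimension one in Cases III, IV and IV$'$, and dimension zero otherwise. By Section \ref{sec:dual}, this proves Theorem \ref{thm:A}.

It remains to identify the generators. In Cases IV and IV$'$, and in Case III with $a=0$ or $i=0$, the symbols we found are those of the operators in Theorem \ref{thm:B}. For the rest of Case III, put $\ph=\ph^\mu_a$ and
\[
M_u(\ph):=u\ph+\iota_{\nabla\ph}\,e_\zeta .
\]
Euler's identity gives $\iota_{\nabla\ph}e_\zeta+e_\zeta\iota_{\nabla\ph}=a\ph$, and $v=u+a$. Therefore
\[
\psi_\ph=\pi M_u(\ph)=\pi\,\bigl(\ph'\,\iota_\xi e_\xi+\dot\ph\,\iota_ne_\zeta+u\ph\bigr).
\]
By \eqref{eq:der}, this is the symbol of $2\D^{i\to i}_{u,a}$. Since $[\D^\mu_a,\iota_E]$ has symbol $\iota_{\nabla\ph}$, we have also proved \eqref{eq:key}.

Cases I, I$'$ and II follow by conjugating with the flat Hodge stars, which preserves $a$ and $\mu$. We use
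\[
*\,\iota_ze_w\,*^{-1}=e_z\iota_w,\qquad *\,e_z\,*^{-1}=\pm\iota_z,\qquad *_{\R^m}\,\pi\,*_{\R^n}^{-1}=\pm\pi\iota_n,
\]
where the signs depend only on $n$ and the degree. Thus $\pi\ph$ becomes $\pm\pi\ph\,\iota_n$, and $\pi\ph\,e_\zeta$ becomes $\pm\pi\ph\,\iota_n\iota_\zeta$. With $\tilde u=u+2i-n$, the symbol $\pi M_{\tilde u}(\ph)$ on $(n-i)$-forms becomes
\[
\pm\pi\iota_n\bigl(\tilde u\ph+e_{\nabla\ph}\,\iota_\zeta\bigr)=\pm\pi\bigl(\ph'\,e_\zeta\iota_\zeta\iota_n+\dot\ph\,\iota_\zeta+\tilde u\ph\,\iota_n\bigr).
\]
By \eqref{eq:der}, this is the symbol of $\pm2\D^{i\to i-1}_{u,a}$. The starred cases follow from Section \ref{sec:dual}. \qed

\section{Matrix-valued factorization identities}\label{sec:fact}

This section is not needed for the classification. For $\ell\in\N_+$, Branson's operator \cite{B} on $i$-forms on $\R^n$ is
\[
\T^{(i)}_{2\ell}=\bigl((\tfrac n2-i-\ell)\,dd^*+(\tfrac n2-i+\ell)\,d^*d\bigr)\Delta_{\R^n}^{\ell-1}.
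\]
Let $\T'^{(j)}_{2\ell}$ be its analogue on $\R^{n-1}$. For $a\in\N$, put $K:=([\frac a2]+\ell)!/[\frac a2]!$.

\begin{thm}[{\cite[Thms.~1.9, 1.10]{KKP}}]
For $u=\frac n2-i-\ell$,
\[
\D^{i\to i}_{u+2\ell,a}\,\T^{(i)}_{2\ell}=-(u+2\ell)K\,\D^{i\to i}_{u,a+2\ell},\qquad
\D^{i\to i-1}_{u+2\ell,a}\,\T^{(i)}_{2\ell}=-uK\,\D^{i\to i-1}_{u,a+2\ell}.
\]
For $u=\frac{n-1}2-i-\ell-a$,
\[
\T'^{(i)}_{2\ell}\,\D^{i\to i}_{u,a}=-(u+a)K\,\D^{i\to i}_{u,a+2\ell},\qquad
\T'^{(i-1)}_{2\ell}\,\D^{i\to i-1}_{u,a}=-(u+a+2\ell+1)K\,\D^{i\to i-1}_{u,a+2\ell}.
\]
\end{thm}

\begin{proof}
If $\ph$ is homogeneous of degree $k$, then $e_\zeta M_u(\ph)=(u+k)\ph\,e_\zeta$. The Leibniz rule then gives, for any polynomial $\chi$,
\begin{equation}\label{eq:mult}
M_{u+k}(\chi)\,M_u(\ph)=(u+k)\,M_u(\chi\ph).
\end{equation}
Put $Q=r^2+t^2$. The symbols of $\T^{(i)}_{2\ell}$ and $\T'^{(i)}_{2\ell}\circ\Rest$ are $-M_{n/2-i-\ell}(Q^\ell)$ and $-\pi M_{m/2-i-\ell}(r^{2\ell})$. So \eqref{eq:mult} reduces the two identities for $\D^{i\to i}$ to the known scalar ones (see \cite{J,KOSS}):
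\[
Q^\ell\ph_a^{1/2+\ell}=K\ph_{a+2\ell}^{1/2-\ell},\qquad r^{2\ell}\ph_a^{-a-\ell}=K\ph_{a+2\ell}^{-a-\ell}.
\]
These follow from Lemma \ref{lem:scalar}, because the two sides have the same coefficient of the lowest power of $t$ and solve the same equation. For the first, use
\[
R(Q^\ell\ph)=Q^\ell R\ph+2\ell(2v+2i-n-2\ell-2a)\,Q^{\ell-1}\ph\qquad(\deg\ph=a),
\]
whose last term vanishes for the parameter in question. For the second, shift $l$ by $\ell$ in \eqref{eq:rec}.

The identities for $\D^{i\to i-1}$ follow by the Hodge conjugation of Section \ref{sec:proof}. It takes $\T^{(n-i)}_{2\ell}$ to $-\T^{(i)}_{2\ell}$ and $\T'^{(n-i)}_{2\ell}$ to $-\T'^{(i-1)}_{2\ell}$.
\end{proof}

\end{document}
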